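\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\mathrm{SO}}
\newcommand\qc{\mathrm{qc}}
\newcommand\dd{\mathrm{d}}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\calB{\mathcal{B}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calH{\mathcal{H}}
\newcommand\calI{\mathcal{I}}
\newcommand\calL{\mathcal{L}}
\newcommand\calU{\mathcal{U}}
\newcommand\calV{\mathcal{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Lower semicontinuity of vectorial cohesive\\[1.5mm] fracture energies with linear growth}\\[5mm]
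Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We study the lower semicontinuity in $BV$ of vectorial cohesive energies with a bulk term of linear growth. Quasiconvexity of the bulk density, $BV$-ellipticity of the surface density and a matching condition between the two are necessary. We determine exactly for which bulk densities they are also sufficient: the recession function must be the largest convex extension of its values on rank-one matrices. This always holds in the scalar case, and fails for the Euclidean norm. For frame-indifferent energies with a monotone cohesive law, the three conditions are sufficient in dimension three and higher, but not in the plane. As an application we compute the relaxation of the vectorial Barenblatt energy.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In the cohesive theory of fracture, which goes back to \cite{Dug60,Bar62}, the two lips of a crack interact through forces that fade as the opening grows. In its variational formulation \cite{BFM08}, a deformation $u:\Omega\to\R^m$ of a body $\Omega\subset\R^n$ has the energy
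\begin{equation}\label{e:barenblatt}
\int_\Omega\Psi(\nabla u)\dx+\int_{J_u}g([u],\nu_u)\,\dd\calH^{n-1},
\end{equation}
where $J_u$ is the crack, $\nu_u$ its normal and $[u]$ the opening. The density $g$ is usually bounded and has a finite slope at zero opening. A large gradient can then be traded for many small cracks, and one is led to functionals of the form
\begin{equation}\label{e:F}
\calF(u)=\int_\Omega W(\nabla u)\dx+\int_\Omega W^\infty(\dd D^cu)+\int_{J_u}g([u],\nu_u)\,\dd\calH^{n-1}
\end{equation}
on $BV(\Omega;\R^m)$. Here $W$ has linear growth, $W^\infty$ is its recession function and $D^cu$ is the Cantor part of $Du$. The same structure is produced by phase-field approximation \cite{AF02,CFI24,Col26} and by homogenization \cite{DMD24}.

Both the direct method and any approximation by $\Gamma$-convergence require $\calF$ to be lower semicontinuous. Testing with one type of microstructure at a time gives three necessary conditions:
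\begin{itemize}
\item[(Q)] $W$ is quasiconvex;
\item[(E)] $g$ is $BV$-elliptic in the sense of \cite{AB90};
\item[(M)] $\lim_{t\downarrow0}g(tz,\nu)/t=W^\infty(z\otimes\nu)$ for all $z$ and $\nu$.
\end{itemize}
We say that the problem \emph{decouples} if they are also sufficient.

Decoupling is known in three regimes. The scalar case was treated by Bouchitt\'e, Braides and Buttazzo \cite{BBB95}, see also \cite[Chapter~5]{AFP}. If $g$ is one-homogeneous in $z$, then (M) determines $g$, and lower semicontinuity is the theorem of Ambrosio and Dal Maso \cite{ADM92}; see \cite{FM93,BC94,BBBF96} for extensions and relaxation. Finally, if $W$ is superlinear at infinity and $g$ is superlinear at zero, then under suitable growth assumptions the two terms are separately lower semicontinuous \cite{Amb90,Amb94,Kri99,CFI25}.

This leaves out the vectorial cohesive regime, in which $m,n\ge2$, $W$ has linear growth and $g$ softens. There the densities of relaxed and homogenized energies have been described by cell formulas that involve $W$ and $g$ together \cite{BFM98,DMD24}, and particular functionals are lower semicontinuous because they are $\Gamma$-limits \cite{AF02,CFI24,Col26}. To our knowledge, it was not known whether (Q), (E) and (M) suffice. Even the lower semicontinuity of \eqref{e:F} with $W(\xi)=|\xi|$ and $g(z,\nu)=|z|\wedge1$, on its natural domain, is mentioned as unknown in \cite[Section~2]{DMD24}.

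In this paper we solve the decoupling problem in this regime. For a quasiconvex $W$, Theorem~\ref{t:main} states that (E) and (M) imply lower semicontinuity for every $g$ if and only if
\begin{equation}\label{e:maximal}
W^\infty(\xi)=\inf\Big\{\sum_iW^\infty(a_i\otimes b_i):\ \sum_ia_i\otimes b_i=\xi\Big\}\quad\text{for all }\xi.
\end{equation}
Mechanically, \eqref{e:maximal} says that the yield criterion associated with $W$ can be expressed through the tractions on single planes, as in Mohr's theory. Theorem~\ref{t:frame} gives the corresponding criterion for frame-indifferent energies with $g$ nondecreasing in $|z|$. It turns out that this criterion is automatically satisfied for $m\ge3$, but not for $m=2$. In the plane, decoupling fails even for some convex isotropic bulk densities combined with Dugdale's law $|z|\wedge1$ (Proposition~\ref{p:plane}). On the positive side, we obtain an explicit formula for the relaxation of \eqref{e:barenblatt} for every $BV$-elliptic $g$ (Theorem~\ref{t:relax}), and we answer the question from \cite{DMD24} (Remark~\ref{r:DMD}).

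The simplest example of the obstruction is, for $m=n\ge2$,
\begin{equation}\label{e:example}
W(\xi)=|\xi|,\qquad g(z,\nu)=\max\{|z|\wedge1,\ z\cdot\nu\}.
\end{equation}
Conditions (Q), (E) and (M) hold. Take a flat crack with a large normal opening, and insert in it a thin lens $D$ on which $\nabla u=\Id$. The bulk energy increases by $\sqrt n\,\calL^n(D)$. By the divergence theorem the surface energy decreases by $n\,\calL^n(D)$. A fine array of such lenses converges to the original crack and has strictly lower energy. Thus the values of $W^\infty$ on matrices of higher rank, which (M) does not see, affect the cost of a crack. A related effect, with infinitesimal rotations inserted in an interface, separates $BV$-ellipticity from $BD$-ellipticity in \cite{FPS21}.

The proofs have three ingredients. We first show that $\calF$ is lower semicontinuous exactly when (Q), (M) and a coupled version of (E) hold. The coupled condition is the one predicted by the cell formulas of \cite{BFM98,DMD24}; we give a direct proof that needs neither rates in the limits nor monotonicity of $g$. As in \cite[Section~4.3]{CFI24}, the diffuse part is reduced to the theorem of Ambrosio and Dal Maso by De Giorgi's averaging of truncations in the target. We truncate at a small scale, which avoids the blow-up at Cantor points.

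Secondly, the diffuse derivative of any competitor can be replaced by small cracks, at a cost given by the right-hand side of \eqref{e:maximal}. This uses staircase constructions from the theory of structured deformations \cite{CF97,Sil17,EKM24} and the discretization of the range in \cite{Amb90}. Finally, when \eqref{e:maximal} fails we build a bounded $BV$-elliptic density for which the lens is profitable. The role of the dimension in the frame-indifferent case comes from a convexity theorem of Kirchheim and Kristensen \cite{KK16}, combined with averaging over rotations.

Section~\ref{s:model} contains the assumptions, the main statements and the planar example. Section~\ref{s:densities} studies the densities and the approximation by small cracks. The coupled criterion is proved in Section~\ref{s:lsc}, and the two decoupling theorems in Section~\ref{s:decoupling}. Section~\ref{s:relax} is devoted to relaxation.

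\section{Model}\label{s:model}
\subsection{General definitions}

We fix $n\ge2$, $m\ge1$ and a nonempty bounded open set $\Omega\subset\R^n$. The bulk density $W:\R^{m\times n}\to[0,\infty)$ is continuous and satisfies, for some $c\ge1$,
\begin{equation}\label{e:HW}
\begin{gathered}
\tfrac1c|\xi|-c\le W(\xi)\le c(|\xi|+1),\\
W^\infty(\xi):=\lim_{t\to\infty}\frac{W(t\xi)}t\quad\text{exists, uniformly for }|\xi|=1.
\end{gathered}
\end{equation}
Then $W^\infty$ is continuous and positively one-homogeneous, with $\frac1c|\xi|\le W^\infty(\xi)\le c|\xi|$. The surface density $g:\R^m\times S^{n-1}\to[0,\infty)$ is continuous and satisfies, for some $c\ge1$,
\begin{equation}\label{e:Hg}
g(z,\nu)=g(-z,-\nu),\qquad \tfrac1c(|z|\wedge1)\le g(z,\nu)\le c|z|.
\end{equation}
For $u\in BV$ we write $D^du:=\nabla u\,\calL^n+D^cu$. For a Borel set $B$ and a continuous, positively one-homogeneous $\phi$ we set
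\begin{align*}
\calG(u;B)&:=\int_{J_u\cap B}g([u],\nu_u)\,\dd\calH^{n-1},\\
\calF(u;B)&:=\int_BW(\nabla u)\dx+\int_BW^\infty(\dd D^cu)+\calG(u;B),\\
\calE_\phi(u;B)&:=\int_B\phi(\dd D^du)+\calG(u;B).
\end{align*}
We omit $B$ when it is the domain of $u$. We call $\calF$ \emph{lower semicontinuous} if $\calF(u)\le\liminf_k\calF(u_k)$ whenever $u_k,u\in BV(\Omega;\R^m)$ and $u_k\to u$ in $L^1$.

For each $\nu\in S^{n-1}$ let $Q^\nu$ be an open unit cube centered at $0$ with a face orthogonal to $\nu$, and let $Q^\nu_r:=rQ^\nu$. We set $w_{z,\nu}:=z\chi_{\{x\cdot\nu>0\}}$ and
\[
\calU_{z,\nu}:=\{u\in BV(Q^\nu;\R^m):\ u=w_{z,\nu}\text{ outside a compact subset of }Q^\nu\}.
\]
Condition (E) means that $g(z,\nu)\le\calG(u)$ for all $z,\nu$ and all $u\in\calU_{z,\nu}$ that take finitely many values. Its coupled version is
\begin{itemize}
\item[(C)] $g(z,\nu)\le\calE_{W^\infty}(u)$ for all $z,\nu$ and all $u\in\calU_{z,\nu}$.
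\end{itemize}
Clearly (C) implies (E). A classical sufficient condition for (E) is \emph{joint convexity}: $g(a-b,\nu)=\sup_V(V(a)-V(b))\cdot\nu$ for some family of continuous fields $V:\R^m\to\R^n$.

\begin{theorem}\label{t:char}
Assume \eqref{e:HW} and \eqref{e:Hg}. Then $\calF$ is lower semicontinuous if and only if \textup{(Q)}, \textup{(M)} and \textup{(C)} hold. In particular, this property does not depend on $\Omega$.
\end{theorem}

Let $\Lambda$ be the cone of matrices of rank at most one. For a function $\phi$ whose domain contains $\Lambda$ we define
\begin{equation}\label{e:hat}
\widehat\phi(\xi):=\inf\Big\{\sum_{i=1}^N\phi(\xi_i):\ N\in\N,\ \xi_i\in\Lambda,\ \sum_{i=1}^N\xi_i=\xi\Big\}.
\end{equation}
Our main results are the following two theorems.

\begin{theorem}\label{t:main}
Let $W$ be quasiconvex and satisfy \eqref{e:HW}, and let $\phi:=W^\infty$.
\begin{itemize}
\item[\textup{(i)}] If $\phi=\widehat\phi$, then $\calF$ is lower semicontinuous for every $g$ that satisfies \eqref{e:Hg}, \textup{(E)} and \textup{(M)}.
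\item[\textup{(ii)}] If $\phi\ne\widehat\phi$, then there is a bounded, Lipschitz, jointly convex $g$ that satisfies \eqref{e:Hg}, \textup{(E)} and \textup{(M)}, and for which $\calF$ is not lower semicontinuous.
\end{itemize}
\end{theorem}

We call $g$ \emph{monotone and frame-indifferent} if $g(z,\nu)=\theta(|z|,\nu)$ with $\theta$ nondecreasing in its first variable.

\begin{theorem}\label{t:frame}
Let $m\ge2$, let $W$ be quasiconvex and satisfy \eqref{e:HW}, and assume that $\phi:=W^\infty$ obeys $\phi(R\xi)=\phi(\xi)$ for all $R\in\SO(m)$. Consider the condition
\begin{equation}\label{e:P}
\phi(\xi)\ge\phi(e\otimes\xi^Te)\qquad\text{for all }\xi\in\R^{m\times n},\ e\in S^{m-1}.
\end{equation}
\begin{itemize}
\item[\textup{(i)}] If \eqref{e:P} holds, then $\calF$ is lower semicontinuous for every monotone and frame-indifferent $g$ that satisfies \eqref{e:Hg}, \textup{(E)} and \textup{(M)}.
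\item[\textup{(ii)}] If \eqref{e:P} fails, then there is a bounded, jointly convex $g$ in this class for which $\calF$ is not lower semicontinuous.
\item[\textup{(iii)}] Condition \eqref{e:P} holds if $m\ge3$, and if $m=2$ and $\phi$ is invariant under $\mathrm O(2)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $m=1$ all matrices lie in $\Lambda$, and Theorem~\ref{t:main}(i) always applies. For $m,n\ge2$ and $\phi(\xi)=|\xi|$, the function $\widehat\phi$ is the sum of the singular values, so that (ii) applies. In both counterexamples lower semicontinuity fails along piecewise affine maps that are bounded in $BV\cap L^\infty$ and converge to a flat crack. Condition \eqref{e:P} is the analogue in the target of the projection property of \cite{CFI24,CFI25}, which acts on the domain.
\end{remark}

\paragraph{Notation.}
We follow \cite{AFP} for $BV$ functions. In particular, $S_u$ is the approximate discontinuity set, $\tilde u$ is the approximate limit, and $D^ju$ and $D^su$ are the jump and singular parts of $Du$. For a measure $\mu$ we write $\phi(\dd\mu)$ for $\phi(\dd\mu/\dd|\mu|)\,\dd|\mu|$. The scalar product of matrices is $S:\xi$, so that $S:(a\otimes b)=a\cdot Sb$. The letter $C$ denotes constants that may change from line to line.

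\subsection{An isotropic model in the plane}

Let $m=n=2$. For $0<\kappa<1$ consider
\[
W_\kappa(\xi):=\big(|\xi|^2-2\kappa\det\xi\big)^{1/2}.
\]
This is a norm, it is invariant under left and right multiplication by $\SO(2)$, and $W_\kappa(z\otimes\nu)=|z|$. For $\xi=\mathrm{diag}(1,\kappa)$ we have $W_\kappa(\xi)^2=1-\kappa^2<1$, so \eqref{e:P} fails with $e=e_1$. The density provided by Theorem~\ref{t:frame}(ii) depends on $\nu$. If $\kappa$ is close to $1$, a second mechanism shows that isotropy of $g$ does not help either.

\begin{proposition}\label{p:plane}
Let $g$ be bounded and satisfy \eqref{e:Hg}. If $\kappa$ is sufficiently close to $1$, then $\calF$ with $W=W_\kappa$ is not lower semicontinuous. This applies to $g(z,\nu)=|z|\wedge1$, for which \textup{(Q)}, \textup{(E)} and \textup{(M)} hold.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:char} we may take $\Omega=(-\frac12,\frac12)^2$. We identify $\R^2$ with $\mathbb C$. The meromorphic function $\frac12(1+\tanh(\pi\zeta))$ has period $i$, and its poles are the points of $i(\Z+\frac12)$. For $r\in(0,\frac14)$ let $v$ be zero in the discs of radius $r$ around the poles, and equal to this function elsewhere. Then $v$ is bounded. As $\operatorname{Re}\zeta\to\pm\infty$ it tends to $1$ and $0$, respectively, and $v'$ decays exponentially.

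Outside the discs $W_\kappa(\nabla v)=\sqrt{2(1-\kappa)}\,|v'|$, and $|v'|$ has a finite integral $C_r$ over one period. The maps $v_k(x):=v(kx)$ converge in $L^1(\Omega)$ to $w_{e_1,e_1}$, and
\[
\calF(v_k)\le C_r\sqrt{2(1-\kappa)}+2\pi r\sup g.
\]
Choosing first $r$ and then $\kappa$, we make the right-hand side smaller than $g(e_1,e_1)=\calF(w_{e_1,e_1})$. Condition (E) for $|z|\wedge1$ is classical, see also Lemma~\ref{l:jc}.
\end{proof}

\section{Bulk and surface densities}\label{s:densities}
\subsection{Structural properties}

\begin{lemma}\label{l:hat}
Let $\phi:\Lambda\to[0,\infty)$ be positively one-homogeneous, with $\frac1c|\xi|\le\phi(\xi)\le c|\xi|$. Then $\widehat\phi$ is the support function of the compact convex set
\[
K_\phi:=\{S\in\R^{m\times n}:\ S:\xi\le\phi(\xi)\text{ for all }\xi\in\Lambda\},
\]
which contains the closed ball of radius $1/c$ centered at $0$. If $\phi=W^\infty$ with $W$ quasiconvex, then $\phi\le\widehat\phi$, with equality on $\Lambda$.
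\end{lemma}

\begin{proof}
The function $\widehat\phi$ is finite, subadditive and positively one-homogeneous. Its linear minorants are exactly the elements of $K_\phi$, which gives the first assertion. If $W$ is quasiconvex, then $\phi=W^\infty$ is rank-one convex. For $\eta\in\Lambda$ and $s\in(0,1)$ we get
\[
\phi(\xi+\eta)\le(1-s)\phi(\xi)+\phi(s\xi+\eta).
\]
Letting $s\to0$ gives $\phi(\xi+\eta)\le\phi(\xi)+\phi(\eta)$, and by induction $\phi\le\widehat\phi$. The opposite inequality on $\Lambda$ is obvious.
\end{proof}

For $s\in(0,\frac14)$ we shall use the slab $P_s:=\{x\in Q^\nu_{1-s}:0<x\cdot\nu<s\}$. Replacing $w_{z,\nu}$ by $(x\cdot\nu)z/s$ in $P_s$ gives a function $u_s\in\calU_{z,\nu}$ with
\begin{equation}\label{e:ramp}
\calE_\phi(u_s)\le\phi(z\otimes\nu)+Cs|z|
\end{equation}
for every nonnegative, positively one-homogeneous $\phi$.

\begin{lemma}\label{l:g}
Let $g$ satisfy \eqref{e:Hg} and \textup{(E)}.
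\begin{itemize}
\item[\textup{(i)}] The function $g(\cdot,\nu)$ is subadditive. For $BV$ functions $u$ and $v$,
\begin{equation}\label{e:subadd}
\calG(u+v)\le\calG(u)+\calG(v),\qquad \calG(v;B)\le c|D^jv|(B).
\end{equation}
\item[\textup{(ii)}] The limit $g^0(z\otimes\nu):=\lim_{t\downarrow0}g(tz,\nu)/t$ exists, and $g(z,\nu)\le g^0(z\otimes\nu)$.
\item[\textup{(iii)}] If \textup{(M)} holds, then for every $\eps\in(0,1)$ there is $\delta\in(0,1]$ such that
\[
g(z,\nu)\ge(1-\eps)W^\infty(z\otimes\nu)\qquad\text{for all }|z|\le\delta,\ \nu\in S^{n-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i): Test (E) with the function equal to $z_1$ in $P_s$ and to $w_{z_1+z_2,\nu}$ elsewhere, and let $s\to0$. This gives subadditivity. Since $\nu_u=\pm\nu_v$ almost everywhere on $J_u\cap J_v$, \eqref{e:subadd} follows.

(ii): For $s,t>0$ subadditivity gives $g(sz,\nu)\le\lfloor s/t\rfloor g(tz,\nu)+ct|z|$. Therefore $\sup_sg(sz,\nu)/s\le\liminf_{t\downarrow0}g(tz,\nu)/t$.

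(iii): The continuous functions $2^kg(2^{-k}z,\nu)$ increase to $W^\infty(z\otimes\nu)$. By Dini's theorem they converge uniformly on $\{\frac12\le|z|\le1\}\times S^{n-1}$.
\end{proof}

By \eqref{e:Hg}, $g^0$ is a well-defined function on $\Lambda$ that satisfies the assumptions of Lemma~\ref{l:hat}. We set
\[
l_g:=\widehat{g^0}.
\]
If (M) holds, then $l_g=\widehat{W^\infty}$.

\subsection{Approximation by small cracks}

In this subsection $A\subset\R^n$ is bounded and open, and $g$ satisfies \eqref{e:Hg} and (E). The first lemma converts a prescribed part of the diffuse derivative into jumps, up to a small error. The second one removes the error.

\begin{lemma}\label{l:stairs}
Let $u\in BV(A;\R^m)$, $\eta\in L^1(A;\R^{m\times n})$ and $\eps>0$. There is $v\in BV(A;\R^m)$, equal to $u$ outside a compact subset of $A$, such that
\begin{gather*}
\|v-u\|_{L^1}+\|\nabla v-\eta\|_{L^1}+|D^cv|(A)\le\eps,\\
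\calG(v)\le\int_Al_g(\nabla u-\eta)\dx+\int_Al_g(\dd D^cu)+\calG(u)+\eps.
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to obtain the estimates with $C\eps$ in place of $\eps$.

\medskip\noindent
{\bf Step 1. The Cantor part.}
Choose a compact set $Z\subset A$ with $\calL^n(Z)=|D^ju|(Z)=0$ and $|D^cu|(A\setminus Z)\le\eps$. Then choose an open set $U$ with $Z\subset U\subset\subset A$ and
\[
\int_U(|\nabla u|+|\eta|)\dx+|D^ju|(U)\le\eps.
\]
Let $\zeta\in C^\infty_c(U;[0,1])$ be equal to $1$ on $Z$. With a mollifier $\varphi_\delta$, set $u_1:=\zeta\,(u*\varphi_\delta)+(1-\zeta)u$. Then $D^su_1=(1-\zeta)D^su$, so that
\[
|D^cu_1|(A)\le\eps,\qquad \calG(u_1)\le\calG(u)+c\eps.
\]
Moreover,
\[
\nabla u_1=\zeta\,(Du*\varphi_\delta)+(1-\zeta)\nabla u+(u*\varphi_\delta-u)\otimes\nabla\zeta.
\]
For small $\delta$, Jensen's inequality for the convex function $l_g$ gives
\[
\int_A\zeta\, l_g(Du*\varphi_\delta)\dx\le\int_Ul_g(\dd Du)\le\int_Al_g(\dd D^cu)+C\eps.
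\]
Hence we can fix $\delta$ such that $\|u_1-u\|_{L^1}\le\eps$ and
\[
\int_Al_g(\nabla u_1-\eta)\dx\le\int_Al_g(\nabla u-\eta)\dx+\int_Al_g(\dd D^cu)+C\eps.
\]

\noindent
{\bf Step 2. The absolutely continuous part.}
Choose finitely many disjoint cubes $Q_i\subset\subset A$ and matrices $\xi_i$ with $\|\nabla u_1-\eta-\sum_i\xi_i\chi_{Q_i}\|_{L^1}\le\eps$. Write $\xi_i=\sum_ja_{ij}\otimes\nu_{ij}$, with $|\nu_{ij}|=1$ and $\sum_jg^0(a_{ij}\otimes\nu_{ij})\le l_g(\xi_i)+\eps$. For $t>0$ define
\[
\sigma_t(x):=\sum_{i,j}\chi_{Q_i}(x)\,a_{ij}\Big(t\Big\lfloor\frac{x\cdot\nu_{ij}}t\Big\rfloor-x\cdot\nu_{ij}\Big).
\]
Then $\sigma_t\in SBV$, $\|\sigma_t\|_{L^\infty}=O(t)$ and $\nabla\sigma_t=-\sum_i\xi_i\chi_{Q_i}$. Inside $Q_i$, the term with index $j$ jumps by $ta_{ij}$ across the hyperplanes $\{x\cdot\nu_{ij}\in t\Z\}$. Their total area in $Q_i$ is $(\calL^n(Q_i)+o(1))/t$. The jumps on $\partial Q_i$ contribute $O(t)$. By Lemma~\ref{l:g},
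\[
\limsup_{t\downarrow0}\calG(\sigma_t)\le\sum_i\calL^n(Q_i)\big(l_g(\xi_i)+\eps\big)\le\int_Al_g(\nabla u_1-\eta)\dx+C\eps.
\]
By \eqref{e:subadd}, the function $v:=u_1+\sigma_t$ has the required properties for small $t$.
\end{proof}

\begin{lemma}\label{l:round}
Let $v\in BV(A;\R^m)$ and $\eps>0$. For every sufficiently small $\delta>0$ there is $s\in[0,1)^m$ such that the function $v_\delta:=\delta\lfloor v/\delta+s\rfloor$, defined componentwise, belongs to $SBV(A;\R^m)$ and satisfies
\[
\nabla v_\delta=0,\qquad|v_\delta-v|\le\sqrt m\,\delta,\qquad|D(v_\delta-v)|(A)\le2m|D^dv|(A)+\eps.
\]
\end{lemma}

\begin{proof}
It is enough to consider $m=1$. Choose a Borel set $\Sigma\subset J_v$ with $\calH^{n-1}(\Sigma)<\infty$ and $|D^jv|(A\setminus\Sigma)\le\eps/4$. For every Borel set $B\subset A$ the coarea formula gives
\[
\int_0^1\delta\sum_{k\in\Z}|D\chi_{\{v\ge\delta(k-s)\}}|(B)\,\dd s=|Dv|(B).
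\]
Taking $B=A$, we see that for almost every $s$ the function $v_\delta$ is in $BV$, and $Dv_\delta$ is concentrated on a set of finite $\calH^{n-1}$ measure. Taking $B=A\setminus\Sigma$, we find such an $s$ with $|Dv_\delta|(A\setminus\Sigma)\le|Dv|(A\setminus\Sigma)$. Since $|v_\delta-v|\le\delta$,
\[
|D(v_\delta-v)|(A)\le2|Dv|(A\setminus\Sigma)+2\delta\calH^{n-1}(\Sigma),
\]
and the assertion follows for small $\delta$.
\end{proof}

\begin{proposition}\label{p:EtoC}
If $g$ satisfies \eqref{e:Hg} and \textup{(E)}, then $g(z,\nu)\le\calE_{l_g}(u)$ for all $z,\nu$ and all $u\in\calU_{z,\nu}$. Moreover, $l_g=g^0$ on $\Lambda$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:stairs} with $\eta=0$ gives $v\in\calU_{z,\nu}$ with $|D^dv|(Q^\nu)\le\eps$ and $\calG(v)\le\calE_{l_g}(u)+\eps$. We truncate the components of $v$ at a large level $R\ge|z|$. By the coarea formula this changes $Dv$ arbitrarily little in total variation. By \eqref{e:subadd} we may therefore assume that $v$ is bounded, at the price of doubling $\eps$.

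The function $v_\delta$ from Lemma~\ref{l:round} then takes finitely many values. It belongs to $\calU_{z_\delta,\nu}$, where $|z_\delta-z|\le\sqrt m\,\delta$. By (E) and \eqref{e:subadd},
\[
g(z_\delta,\nu)\le\calG(v_\delta)\le\calG(v)+c|D(v_\delta-v)|(Q^\nu)\le\calE_{l_g}(u)+C\eps.
\]
Letting $\delta\to0$ and then $\eps\to0$ proves the first assertion. Together with \eqref{e:ramp} it gives $g(z,\nu)\le l_g(z\otimes\nu)$. By homogeneity $g^0\le l_g$ on $\Lambda$, and the opposite inequality is obvious.
\end{proof}

For one-homogeneous $g$, the last assertion is the equivalence of $BV$-ellipticity and biconvexity proved in \cite{EKM24}.

\section{Lower semicontinuity}\label{s:lsc}

This section contains the proof of Theorem~\ref{t:char}. We assume \eqref{e:HW} and \eqref{e:Hg} with the same constant $c$, and write $\phi:=W^\infty$.

\subsection{Necessary conditions}

\begin{proposition}\label{p:nec}
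If $\calF$ is lower semicontinuous, then \textup{(Q)}, \textup{(C)} and \textup{(M)} hold.
\end{proposition}

\begin{proof}
Condition (Q) is Morrey's classical condition, obtained by testing with smooth maps \cite[Theorem~5.26]{AFP}. To prove the other two, fix $z$ and $\nu$. After a translation we may assume $Q^\nu_r\subset\subset\Omega$ for some $r>0$.

\medskip\noindent
{\bf Step 1. Proof of (C).}
Let $u\in\calU_{z,\nu}$ and $\rho:=r/k$. Divide $Q_r^\nu\cap\nu^\perp$ into $k^{n-1}$ equal cubes with centers $x_i$. Set $u_k(x):=u((x-x_i)/\rho)$ in $x_i+Q^\nu_\rho$, and $u_k:=w_{z,\nu}$ in the rest of $\Omega$. Then $u_k\to w_{z,\nu}$ in $L^1$, and
\begin{multline*}
\frac{\calF(u_k)-\calF(w_{z,\nu})}{r^{n-1}}=\int_{Q^\nu}\rho\big(W(\nabla u/\rho)-W(0)\big)\dx\\
+\int_{Q^\nu}\phi(\dd D^cu)+\calG(u)-g(z,\nu).
\end{multline*}
By dominated convergence the right-hand side tends to $\calE_\phi(u)-g(z,\nu)$, which is therefore nonnegative.

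\medskip\noindent
{\bf Step 2. Proof of (M).}
Since (C) implies (E), the limit $g^0$ exists by Lemma~\ref{l:g}. From (C) and \eqref{e:ramp} we get $g^0\le\phi$ on $\Lambda$. For $\lambda>0$ let $v(x):=\lambda(x\cdot\nu)z$. Let $v_t$ be equal to $t\lfloor\lambda x\cdot\nu/t\rfloor z$ in $Q^\nu_r$ and to $v$ elsewhere. Then $|v_t-v|\le t|z|$, and
\[
\calF(v_t)-\calF(v)\le r^n\big(W(0)-W(\lambda z\otimes\nu)\big)+r^{n-1}\Big(\frac{\lambda r}t+1\Big)g(tz,\nu)+Ct.
\]
Letting $t\to0$ gives $W(\lambda z\otimes\nu)\le W(0)+\lambda g^0(z\otimes\nu)$. We divide by $\lambda$ and let $\lambda\to\infty$.
\end{proof}

\subsection{Surface energy}

In the rest of this section we fix $u_k,u\in BV(\Omega;\R^m)$ with $u_k\to u$ in $L^1$ and $\liminf_k\calF(u_k)<\infty$. Passing to a subsequence, we assume that the lower limit is a limit, that $u_k\to u$ almost everywhere, and that the measures $\calF(u_k;\cdot)$ converge weakly$^*$ in $\Omega$ to a measure $\mu$. Then
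\begin{equation}\label{e:mu}
\mu(\Omega)\le\lim_{k\to\infty}\calF(u_k).
\end{equation}

\begin{proposition}\label{p:surface}
If \textup{(C)} holds, then $\mu(J_u)\ge\calG(u)$.
\end{proposition}

\begin{proof}
We use the blow-up method of \cite{FM93}. Up to an $\calH^{n-1}$-null set, $J_u$ is a countable disjoint union of compact pieces $\Sigma$ of $C^1$ hypersurfaces. For almost every $x_0\in\Sigma$, with $z:=[u](x_0)$ and $\nu:=\nu_u(x_0)$, the density of $\mu$ with respect to the restriction of $\calH^{n-1}$ to $\Sigma$ is finite and equals
\[
\lambda:=\lim_{\rho\to0}\rho^{1-n}\mu(x_0+Q^\nu_\rho).
\]
It suffices to prove $\lambda\ge g(z,\nu)$.

Choose $\rho_i\to0$ with $\mu(x_0+\partial Q^\nu_{\rho_i})=0$. Then choose $k_i$ so large that
\[
\rho_i^{1-n}\calF(u_{k_i};x_0+Q^\nu_{\rho_i})\to\lambda
\]
and that $v_i(y):=u_{k_i}(x_0+\rho_iy)-u^-(x_0)$ converges to $w_{z,\nu}$ in $L^1(Q^\nu)$. Fix $\eps\in(0,\frac12)$. By \eqref{e:HW} we have $W\ge(1-\eps)\phi-C_\eps$, and a change of variables gives
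\[
(1-\eps)\limsup_{i\to\infty}\calE_\phi(v_i)\le\lambda.
\]
By Fubini's theorem there is $s_i\in(1-\eps,1)$ such that the inner trace of $v_i$ satisfies
\[
\int_{\partial Q^\nu_{s_i}}|v_i-w_{z,\nu}|\,\dd\calH^{n-1}\le\frac C\eps\|v_i-w_{z,\nu}\|_{L^1(Q^\nu)}\to0.
\]
The function equal to $v_i$ in $Q^\nu_{s_i}$ and to $w_{z,\nu}$ elsewhere belongs to $\calU_{z,\nu}$. Hence (C) yields
\[
g(z,\nu)\le\calE_\phi(v_i)+o(1)+\big(1-(1-\eps)^{n-1}\big)g(z,\nu).
\]
We conclude by letting $i\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Diffuse part}

We use the following result from \cite[Theorem~4.1]{ADM92}, see also \cite[Theorem~5.47]{AFP}.

\begin{theorem}[Ambrosio--Dal Maso]\label{t:ADM}
Let $W$ be quasiconvex with $0\le W(\xi)\le c(|\xi|+1)$. For every bounded open set $A$, the functional
\[
\calI(v;A):=\int_AW(\nabla v)\dx+\int_AW^\infty(\dd D^sv)
\]
is lower semicontinuous on $BV(A;\R^m)$ with respect to convergence in $L^1$.
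\end{theorem}

The energies $\calF$ and $\calI$ almost agree on functions with small oscillation. To exploit this, we fix a $1$-Lipschitz map $T\in C^1(\R^m;\R^m)$ with $T(y)=y$ for $|y|\le1$ and $T(y)=0$ for $|y|\ge3$. Note that $|T|\le\frac32$. Given $\eps\in(0,1)$ and $M\in\N$, we take $\delta$ from Lemma~\ref{l:g}(iii) and set
\[
L:=c^2+2,\qquad r_j:=\delta L^{j-M}\quad(0\le j\le M).
\]
For $b\in\R^m$ and $0\le j<M$ we define $T_j(y):=r_jT((y-b)/r_j)$.

\begin{lemma}\label{l:trunc}
Assume \textup{(E)} and \textup{(M)}. For all $v\in BV(\Omega;\R^m)$ and all Borel sets $B\subset\Omega$,
\[
\frac1M\sum_{j=0}^{M-1}\calI(T_j(v);B)\le\Big(\frac1{1-\eps}+\frac CM\Big)\calF(v;B)+C\calL^n(B\cap\{|v-b|\ge r_0\}),
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
We compare the densities pointwise. By the chain rule, $D^d(T_j(v))=\nabla T_j(\tilde v)D^dv$. Where $|\tilde v-b|<r_j$, the diffuse densities of $T_j(v)$ and $v$ agree. Where $|\tilde v-b|\ge r_{j+1}\ge3r_j$, the diffuse derivative of $T_j(v)$ vanishes, and only the term $W(0)\le c$ remains. At each point, at most one index $j$ satisfies $r_j\le|\tilde v-b|<r_{j+1}$. For this index the volume density is at most $C(1+W(\nabla v))$, and the Cantor density is at most $c^2$ times that of $v$. This proves the estimate for the diffuse terms.

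Consider now a point of $J_v$, and let $\nu:=\nu_v$. For every $j<M$ we have $|[T_j(v)]|\le|[v]|\wedge3r_j\le|[v]|\wedge1$, and hence
\[
\phi([T_j(v)]\otimes\nu)\le c^2g([v],\nu).
\]
We use this bound for the at most two indices $j$ for which one of the numbers $|v^\pm-b|$ lies in $[r_j,r_{j+1})$. For the other indices there are three cases.
\begin{itemize}
\item Both numbers are smaller than $r_j$. Then $[T_j(v)]=[v]$ and $|[v]|\le\delta$, so that $\phi([T_j(v)]\otimes\nu)\le g([v],\nu)/(1-\eps)$.
\item Both are at least $r_{j+1}$. Then $[T_j(v)]=0$.
\item One is smaller than $r_j$ and the other is at least $r_{j+1}$. Then $|[T_j(v)]|\le r_j$ and $|[v]|\wedge1\ge(L-1)r_j\ge c^2r_j$, so that $\phi([T_j(v)]\otimes\nu)\le cr_j\le g([v],\nu)$.
\end{itemize}
Averaging over $j$ concludes the proof.
\end{proof}

\begin{proposition}\label{p:diffuse}
If \textup{(Q)}, \textup{(E)} and \textup{(M)} hold, then $\mu(\Omega\setminus J_u)\ge\calF(u;\Omega\setminus J_u)$.
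\end{proposition}

\begin{proof}
Let $A\subset\subset\Omega$ be open. We apply Lemma~\ref{l:trunc} to $u_k$, and Theorem~\ref{t:ADM} to each of the sequences $T_j(u_k)\to T_j(u)$. Since $u_k\to u$ almost everywhere, we obtain
\[
\frac1M\sum_{j=0}^{M-1}\calI(T_j(u);A)\le\Big(\frac1{1-\eps}+\frac CM\Big)\mu(\overline A)+C\calL^n(A\cap\{|u-b|\ge r_0\}).
\]
Letting $A$ shrink to a compact set, and then using inner regularity, we see that this inequality holds with both $A$ and $\overline A$ replaced by any Borel set $B\subset\Omega$.

If $B\subset\{x\notin S_u:|\tilde u(x)-b|<r_0\}$, then the last term vanishes and $\calI(T_j(u);B)=\calF(u;B)$ for all $j$. The radius $r_0$ does not depend on $b$, so countably many balls $B_{r_0}(b)$ cover $\R^m$. Therefore
\[
\calF(u;\Omega\setminus S_u)\le\Big(\frac1{1-\eps}+\frac CM\Big)\mu(\Omega\setminus S_u).
\]
We let $M\to\infty$ and $\eps\to0$, and recall that $J_u\subset S_u$ and $\calF(u;S_u\setminus J_u)=0$.
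\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Necessity is Proposition~\ref{p:nec}. Since (C) implies (E), sufficiency follows from \eqref{e:mu} and Propositions~\ref{p:surface} and~\ref{p:diffuse}.
\end{proof}

\section{Decoupling}\label{s:decoupling}

Throughout this section $W$ is quasiconvex and $\phi:=W^\infty$. By Theorem~\ref{t:char}, we have to decide when (E) and (M) imply (C).

\subsection{Jointly convex densities and lenses}

For a bounded Lipschitz field $V:\R^m\to\R^n$ we define
\[
g_V(z,\nu):=\sup_{a\in\R^m}\big(V(a+z)-V(a)\big)\cdot\nu.
\]
This function is bounded and Lipschitz, with constants that depend only on those of $V$, and $g_V(-z,-\nu)=g_V(z,\nu)$. The following fact is standard, compare \cite[Section~5.3]{AFP}.

\begin{lemma}\label{l:jc}
Every finite-valued supremum of functions of the form $g_V$ is jointly convex and satisfies \textup{(E)}. This applies to $(|z|\wedge R)\,|q\cdot\nu|$, for all $R>0$ and $q\in\R^n$.
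\end{lemma}

\begin{proof}
Joint convexity is seen by taking all translates of the fields $V$. Let $u\in\calU_{z,\nu}$ take finitely many values. The fields $V(a+u)$ and $V(a+w_{z,\nu})$ agree outside a compact subset of $Q^\nu$, so their divergences have the same integral. Thus
\begin{align*}
\big(V(a+z)-V(a)\big)\cdot\nu&=\int_{J_u}\big(V(a+u^+)-V(a+u^-)\big)\cdot\nu_u\,\dd\calH^{n-1}\\
&\le\int_{J_u}g_V([u],\nu_u)\,\dd\calH^{n-1}.
\end{align*}
Taking suprema gives (E). For the last assertion, use the fields $V(a)=\big(((a\cdot e)\vee0)\wedge R\big)q$ with $e\in S^{m-1}$.
\end{proof}

We now describe the competitor for (C). Suppose that $S,\xi\in\R^{m\times n}$, $z\in\R^m$ and $\nu\in S^{n-1}$ satisfy
\begin{equation}\label{e:data}
S:\xi>\phi(\xi),\qquad z\cdot S\nu>0.
\end{equation}
With $x':=x-(x\cdot\nu)\nu$ and $\alpha\in(0,1)$, consider the lens
\[
D:=\{x:\ |x\cdot\nu|<\alpha(\tfrac14-|x'|)\}\subset\subset Q^\nu.
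\]
For $M>0$ define $u_M\in\calU_{Mz,\nu}$ by
\[
u_M(x):=\begin{cases}\frac M2z+\xi x,&x\in D,\\ w_{Mz,\nu}(x),&x\notin D.\end{cases}
\]
For large $M$ its jump set is, up to a null set, the union $\Gamma$ of $\partial D$ and $(Q^\nu\cap\nu^\perp)\setminus D$. We orient $\Gamma$ by the unit normal $\nu_\Gamma$ with $\nu_\Gamma\cdot\nu>0$. Then
\begin{equation}\label{e:jumps}
[u_M]=\tfrac M2z\mp\xi x\ \text{ on }\partial D\cap\{\pm x\cdot\nu>0\},\qquad[u_M]=Mz\ \text{ on }\Gamma\setminus\partial D.
\end{equation}
We fix $\alpha$ so small that $z\cdot S\nu_\Gamma\ge\frac12z\cdot S\nu$ on $\Gamma$.

\begin{lemma}\label{l:lens}
Assume \eqref{e:data}. Then $[u_M]\cdot S\nu_\Gamma\to\infty$ uniformly on $\Gamma$ as $M\to\infty$. For large $M$ and every $g$,
\begin{equation}\label{e:lens}
\calE_\phi(u_M)=Mz\cdot S\nu-\gamma+\int_\Gamma\big(g([u_M],\nu_\Gamma)-[u_M]\cdot S\nu_\Gamma\big)\,\dd\calH^{n-1},
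\end{equation}
where $\gamma:=(S:\xi-\phi(\xi))\,\calL^n(D)>0$ does not depend on $M$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{e:jumps} and the choice of $\alpha$. The boundary values give $Du_M(Q^\nu)=Mz\otimes\nu$. Taking the scalar product with $S$,
\[
(S:\xi)\,\calL^n(D)+\int_\Gamma[u_M]\cdot S\nu_\Gamma\,\dd\calH^{n-1}=Mz\cdot S\nu.
\]
Since $\calE_\phi(u_M)=\phi(\xi)\calL^n(D)+\calG(u_M)$, this is \eqref{e:lens}.
\end{proof}

\subsection{General surface densities}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i): By (M) we have $l_g=\widehat\phi=\phi$. Proposition~\ref{p:EtoC} gives (C), and Theorem~\ref{t:char} applies.

(ii): Let $K:=K_\phi$ be as in Lemma~\ref{l:hat}. Let $\calV$ be the set of bounded fields $V\in C^1(\R^m;\R^n)$ with $(\nabla V(a))^T\in K$ for all $a$. Integration along segments gives
\begin{equation}\label{e:gVphi}
g_V(z,\nu)\le\phi(z\otimes\nu)\qquad\text{for all }V\in\calV.
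\end{equation}

\noindent
{\bf Step 1. Truncation of linear fields.}
For $\eps>0$ let $\chi_\eps\in C^1_c(\R^m;[0,1])$ be equal to $1$ on the unit ball, with $|a|\,|\nabla\chi_\eps(a)|\le\eps$. One can take a suitable function of $\eps\log|a|$. For $S$ in the interior of $K$ and $R>0$ set
\[
V_{S,\eps,R}(a):=\chi_\eps(a/R)\,S^Ta.
\]
For $V=V_{S,\eps,R}$ we have $|(\nabla V(a))^T-\chi_\eps(a/R)S|\le\eps|S|$. The segment $[0,S]$ is a compact subset of the interior of $K$. Hence $V\in\calV$ for every $R$, provided $\eps$ is small enough depending on $S$. Moreover,
\begin{align}
g_V(z,\nu)&\le(z\cdot S\nu)_++\eps|S||z|&&\text{for all }z,\label{e:upper}\\
g_V(z,\nu)&\ge z\cdot S\nu&&\text{for }|z|\le R,\label{e:lower}
\end{align}
and $\|V\|_{L^\infty}\le C_\eps|S|R$.

\medskip\noindent
{\bf Step 2. A bounded density with the correct slope.}
Define
\[
g_*:=\sup\{g_V:\ V\in\calV,\ \|V\|_{L^\infty}\le1\}.
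\]
This function is Lipschitz, and $g_*(z,\nu)\le2\wedge\phi(z\otimes\nu)$ by \eqref{e:gVphi}. For $z\ne0$, the field $V(a)=c^{-1}\tanh(a\cdot z/|z|)\,\nu$ is admissible and gives $g_*(z,\nu)\ge c^{-1}\tanh|z|$. Thus \eqref{e:Hg} holds.

For $S$ in the interior of $K$, the field $V_{S,\eps,R}$ is admissible if first $\eps$ and then $R$ are chosen small. By \eqref{e:lower},
\[
\liminf_{t\downarrow0}\frac{g_*(tz,\nu)}t\ge z\cdot S\nu.
\]
The supremum of the right-hand side over all such $S$ is $\widehat\phi(z\otimes\nu)=\phi(z\otimes\nu)$, by Lemma~\ref{l:hat}. Hence $g_*$ satisfies (M). By \eqref{e:gVphi} and Lemma~\ref{l:jc}, for every $V\in\calV$ the function $g_*\vee g_V$ is bounded, Lipschitz and jointly convex, and it satisfies \eqref{e:Hg}, (E) and (M).

\medskip\noindent
{\bf Step 3. Failure of (C).}
By Lemma~\ref{l:hat} and the assumption, there is $\xi$ with $\phi(\xi)<\widehat\phi(\xi)$. Hence there is $S$ in the interior of $K$ with $S:\xi>\phi(\xi)$. As $S\ne0$, we can choose $z$ and $\nu$ such that \eqref{e:data} holds.

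We fix $M$ so large that $[u_M]\cdot S\nu_\Gamma\ge2$ on $\Gamma$. Then we fix $\eps$, small as in Step~1, such that $\eps|S|\,|D^ju_M|(Q^\nu)<\gamma$. Finally we set
\[
R:=M|z|,\qquad V:=V_{S,\eps,R},\qquad g:=g_*\vee g_V.
\]
From $g_*\le2$ and \eqref{e:upper} we obtain
\[
g([u_M],\nu_\Gamma)\le[u_M]\cdot S\nu_\Gamma+\eps|S|\,|[u_M]|\qquad\text{on }\Gamma.
\]
Therefore \eqref{e:lens} and \eqref{e:lower} give
\[
\calE_\phi(u_M)<Mz\cdot S\nu\le g(Mz,\nu).
\]
Thus (C) fails, and $\calF$ is not lower semicontinuous by Proposition~\ref{p:nec}.
\end{proof}

For the example \eqref{e:example} one takes $S=\xi=\Id$ and $z=\nu$. The integral in \eqref{e:lens} then vanishes for large $M$.

\subsection{Frame-indifferent energies}

We need the following result from \cite{KK16}.

\begin{theorem}[Kirchheim--Kristensen]\label{t:KK}
Let $\phi:\R^{m\times n}\to\R$ be rank-one convex and positively one-homogeneous, and let $\xi_0\in\Lambda$. Then there is $S\in\R^{m\times n}$ with $S:\xi\le\phi(\xi)$ for all $\xi\in\R^{m\times n}$ and $S:\xi_0=\phi(\xi_0)$.
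\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:frame}]
(i): We check (C). Let $z\ne0$, $e:=z/|z|$ and $u\in\calU_{z,\nu}$. The projection $v:=(u\cdot e)e$ also belongs to $\calU_{z,\nu}$. We have $|[v]|\le|[u]|$ and $D^dv=e\otimes(D^du)^Te$, so the monotonicity of $g$ and \eqref{e:P} give $\calE_\phi(v)\le\calE_\phi(u)$. The polar of $D^dv$ takes values in $\Lambda$, where $\phi=l_g$. By Proposition~\ref{p:EtoC},
\[
g(z,\nu)\le\calE_{l_g}(v)=\calE_\phi(v)\le\calE_\phi(u).
\]

(ii): The function $N(b):=\phi(e\otimes b)$ does not depend on $e\in S^{m-1}$. In particular it is even, and by rank-one convexity it is a norm on $\R^n$. Suppose that $\phi(\xi)<N(\xi^Te)$ for some $\xi$ and $e$. Choose $p\in\R^n$ such that $|p\cdot b|\le N(b)$ for all $b$ and $p\cdot\xi^Te=N(\xi^Te)$. Then \eqref{e:data} holds with
\[
S:=e\otimes p,\qquad z:=e,\qquad\nu:=p/|p|.
\]
For $R\ge1$ define
\[
g(\zeta,\omega):=\max\big\{(|\zeta|\wedge1)\,N(\omega),\ (|\zeta|\wedge R)\,|p\cdot\omega|\big\}.
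\]
This density is bounded, monotone and frame-indifferent, and it satisfies \eqref{e:Hg} and (M). Since $N$ is a supremum of functions $|q\cdot\omega|$, Lemma~\ref{l:jc} shows that it is jointly convex and satisfies (E).

For large $M$, \eqref{e:jumps} gives $|[u_M]|\le[u_M]\cdot e+C/M$ on $\Gamma$. Moreover $p\cdot\nu_\Gamma\ge|p|/2$, so that $|[u_M]|\,p\cdot\nu_\Gamma\ge N(\nu_\Gamma)$ for large $M$. Hence, for every $R$,
\[
g([u_M],\nu_\Gamma)\le|[u_M]|\,p\cdot\nu_\Gamma\le[u_M]\cdot S\nu_\Gamma+\frac CM,
\]
with $C$ independent of $M$ and $R$. We choose $M$ large and $R:=M$. By \eqref{e:lens},
\[
\calE_\phi(u_M)\le M|p|-\gamma+\frac CM<M|p|\le g(Me,\nu),
\]
and (C) fails.

(iii): Fix $\xi$ and $e$, and let $S$ be given by Theorem~\ref{t:KK} for $\xi_0:=e\otimes\xi^Te$. Let $G$ be the stabilizer of $e$ in $\SO(m)$ if $m\ge3$, and in $\mathrm O(2)$ if $m=2$. In both cases $G$ fixes no nonzero vector of $e^\perp$. The Haar average of $R\in G$ is therefore $e\otimes e$, and
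\[
\phi(\xi)=\int_G\phi(R\xi)\,\dd R\ge S:\int_GR\xi\,\dd R=S:\xi_0=\phi(\xi_0).\qedhere
\]
\end{proof}

\begin{remark}\label{r:DMD}
Let $W(\xi)=|\xi|$ and $g(z,\nu)=|z|\wedge1$. Then $\calF$ is lower semicontinuous on $BV$, by Theorem~\ref{t:frame} if $m\ge2$ and by Theorem~\ref{t:main} if $m=1$. In \cite[Section~2]{DMD24} this functional is called $V_2$. It is defined there on the larger space $GBV_\star$, and its lower semicontinuity for the convergence in measure is left open. That property now follows by truncation.

Indeed, the truncations $\psi_R$ of \cite{DMD24} are smooth, compactly supported and $1$-Lipschitz, so they do not increase $V_2$. Let $u_k\to u$ in measure with bounded energy. Then $\psi_R(u_k)$ is bounded in $BV$ and converges to $\psi_R(u)$ in $L^1$. Hence $V_2(\psi_R(u))\le\liminf_kV_2(u_k)$ for every $R$. By the characterization and the fine properties of $GBV_\star$ recalled in \cite[Section~2]{DMD24}, we obtain $u\in GBV_\star$ and $V_2(u)\le\liminf_{R\to\infty}V_2(\psi_R(u))$.
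\end{remark}

\section{Relaxation of the Barenblatt energy}\label{s:relax}

Condition \eqref{e:maximal} is satisfied whenever the linear growth of $W$ is caused by small cracks alone. This gives an explicit relaxation formula for \eqref{e:barenblatt}. It extends to vectorial maps and anisotropic cohesive laws the formulas of \cite{BBB95} for scalar functions and of \cite{BC94} for one-homogeneous $g$. We denote by $\calB(u)$ the energy \eqref{e:barenblatt} of $u\in SBV(\Omega;\R^m)$.

\begin{theorem}\label{t:relax}
Let $\Psi:\R^{m\times n}\to[0,\infty)$ be continuous, with $\Psi(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$. Let $g$ satisfy \eqref{e:Hg} and \textup{(E)}. Set
\[
h(\xi):=\min_{\eta\in\R^{m\times n}}\big(\Psi(\eta)+l_g(\xi-\eta)\big),
\]
and let $W:=h^\qc$ be the quasiconvex envelope of $h$. Then $W^\infty=l_g$, and for every $u\in BV(\Omega;\R^m)$
\[
\inf\Big\{\liminf_{k\to\infty}\calB(u_k):\ u_k\in SBV(\Omega;\R^m),\ u_k\to u\text{ in }L^1\Big\}=\calF(u).
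\]
\end{theorem}

\begin{proof}
{\bf Step 1. Lower bound.}
The functions $h$ and $W$ are nonnegative and Lipschitz. Since $\Psi\ge l_g-C$, and $l_g$ is convex and subadditive,
\[
l_g-C\le W\le h\le l_g+\Psi(0).
\]
Hence \eqref{e:HW} holds with $W^\infty=l_g$. By Proposition~\ref{p:EtoC} we have $l_g=g^0$ on $\Lambda$, which gives both (M) and $\widehat{l_g}=l_g$. By Theorem~\ref{t:main}(i), $\calF$ is lower semicontinuous. As $W\le\Psi$, we have $\calF\le\calB$ on $SBV$, and the lower bound follows.

\medskip\noindent
{\bf Step 2. Upper bound.}
Fix $u\in BV(\Omega;\R^m)$ and $\eps>0$. Choose finitely many disjoint cubes $Q_i\subset\subset\Omega$ that cover $\Omega$ up to measure $\eps$, and matrices $\xi_i$ with $\|\nabla u-\sum_i\xi_i\chi_{Q_i}\|_{L^1}\le\eps$. By the definition of $h^\qc$ and a periodic rescaling, there are $\varphi_i\in C_c^\infty(Q_i;\R^m)$ with $|\varphi_i|\le\eps$ and
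\[
\int_{Q_i}h(\xi_i+\nabla\varphi_i)\dx\le\calL^n(Q_i)\big(W(\xi_i)+\eps\big).
\]
The function $u_1:=u+\sum_i\varphi_i$ satisfies $D^su_1=D^su$ and
\[
\int_\Omega h(\nabla u_1)\dx\le\int_\Omega W(\nabla u)\dx+C\eps.
\]
We approximate $\nabla u_1$ in the same way by a step function $\sum_j\xi_j'\chi_{Q'_j}$. Let $\eta_j$ realize the minimum in $h(\xi'_j)$, and set $\eta:=\sum_j\eta_j\chi_{Q'_j}$. Then
\[
\int_\Omega\big(\Psi(\eta)+l_g(\nabla u_1-\eta)\big)\dx\le\int_\Omega h(\nabla u_1)\dx+C\eps.
\]
Let $v$ be given by Lemma~\ref{l:stairs} for $u_1$ and $\eta$. The function $\tau(x):=\eta(x)x$ belongs to $SBV$ and has $\nabla\tau=\eta$. Hence $y:=v-\tau$ satisfies $|D^dy|(\Omega)\le\eps$. With $y_\delta$ as in Lemma~\ref{l:round}, we define
\[
w:=\tau+y_\delta=v+(y_\delta-y).
\]
For small $\delta$ we have $w\in SBV(\Omega;\R^m)$, $\nabla w=\eta$ and $\|w-u\|_{L^1}\le C\eps$. By \eqref{e:subadd}, $\calG(w)\le\calG(v)+C\eps$. Collecting the estimates,
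\[
\calB(w)\le\int_\Omega W(\nabla u)\dx+\int_\Omega l_g(\dd D^cu)+\calG(u)+C\eps=\calF(u)+C\eps.
\]
Since $C$ does not depend on $\eps$, the proof is complete.
\end{proof}

\end{document}
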